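\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Pslicing}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Knum}{K^{\mathrm{num}}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
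\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Murphy's law for point-like objects on surfaces]{Murphy's law for point-like objects on surfaces via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every singularity defined over $\Q$ appears, up to smooth factors, on a moduli space of Bridgeland stable objects with the numerical class of a point on a smooth projective surface. One explicit simply connected surface suffices. If the surface may vary, every such singularity already appears in a chamber adjacent to the geometric chamber.

The proof rests on a gap theorem for almost flat bundles on an orbifold surface, and on paths of stability conditions that wind around a collection of massless line bundles.
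\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stability manifold of a smooth projective surface $S$ contains an open set, the \emph{geometric chamber}, on which all skyscraper sheaves are stable of the same phase. There the moduli space $M_\sigma([pt])$ is $S$ itself. As $\sigma$ moves through the connected component $\Stab^\dagger(S)$ containing this chamber, the surface is replaced by other proper algebraic spaces. One would like to know how far from a smooth surface these spaces can be.

The known examples are mild. On a K3 surface, a generic $\sigma$ gives a K3 surface again \cite{BM14}. Toda \cite{Tod13} showed that crossing the wall of a $(-1)$-curve contracts it. Tramel and Xia \cite{TX22} found that a $(-n)$-curve with $n\geq 3$ produces a second component $\P^{n-1}$. Vilches \cite{Vil25b}, using the stability conditions of \cite{Vil25a}, treated several disjoint curves and two intersecting curves. In the latter case three components meet at a point, and a computation with differential graded Lie algebras is needed to see that the moduli space is reduced. In each of these examples, the moduli space attached to a chamber is a reduced union of smooth varieties.

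The motivating problem of \cite{Vil25b} is to describe the components and singularities of such moduli spaces. We determine which singularities are possible for the class of a point: Murphy's law holds, in the sense of Vakil \cite{Vak06}.

Two complete local $\C$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining formal variables to each. A type is \emph{defined over $\Q$} if it is the type of $\hat\O_{U_\C,u}$ for a scheme $U$ of finite type over $\Q$ and a point $u\in U(\C)$. For $N\geq 6$, let $S_N$ be the minimal resolution of the cyclic cover of $\P^1\times\P^1$ given by
\begin{equation}\label{eq:surface}
z^N=(x^{N-1}-1)(y^{N-1}-2)(x-y).
\end{equation}
It is a simply connected minimal surface of general type. Our first result concerns a single one of these surfaces.

\begin{teo}\label{teo:one}
For every singularity type defined over $\Q$, there is a stability condition $\sigma\in\Stab^\dagger(S_6)$, lying on no wall for $[pt]$, such that this type occurs on $M_\sigma([pt])$. No other types occur for such $\sigma$.
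\end{teo}

In particular, the moduli spaces of point-like objects on $S_6$ can have arbitrarily many irreducible components, embedded components, and generically non-reduced components of any multiplicity. The stability conditions in Theorem \ref{teo:one} are reached after many wall-crossings. Our second result takes place next to the geometric chamber, as do the examples of \cite{TX22,Vil25b}.

\begin{teo}\label{teo:adjacent}
Fix a singularity type defined over $\Q$. For all large $N$, there is a chamber for $[pt]$ in $\Stab^\dagger(S_N)$ satisfying the following:
\begin{enumerate}
\item Its closure meets the closure of the geometric chamber.
\item For $\sigma$ in this chamber, the given type occurs on $M_\sigma([pt])$.
\end{enumerate}
\end{teo}

Both theorems are local statements, and we do not describe these moduli spaces globally.

The relevant walls come from vector bundles, rather than from curves. By the McKay correspondence we may replace $S_N$ with an orbifold. On it we find flat line bundles $V_a$ whose iterated extensions are the modules over a tensor product $\Lambda$ of two path algebras. We make the $V_a$ nearly massless, and then rotate their central charge around the origin. After each half turn a general skyscraper sheaf has been replaced by new complexes of class $[pt]$. Their top cohomology is an \emph{arbitrary} $\Lambda$-module of a certain dimension vector, and they have the same singularity type as this module. The dimension vector grows with the number of turns and with $N$, which makes room for Mn\"ev's universality theorem.

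The main difficulty is the existence of these stability conditions. It requires an improvement of the Bogomolov inequality that is uniform in the rank. The idea that such a gap should lead out of the geometric chamber appears in \cite{FLZ22,Del25}, and the model case is the wall of a spherical bundle on a K3 surface \cite{Bri08}. Degenerations with massless objects are studied in general in \cite{Bol20,BPPW22,RV26}. Central charges with a correction at orbifold points were used by Lim and Rota \cite{LR22}. The reduction of Murphy's law to incidence schemes is Vakil's.

\subsection{Structure of the paper}

Section \ref{sec:stab} collects the facts we need about stability conditions. Section \ref{sec:surfaces} introduces the orbifold and the algebra $\Lambda$.

The technical work is in the next two sections. We prove the gap theorem in Section \ref{sec:gap}, and use it in Section \ref{sec:rotate} to construct the paths of stability conditions.

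Section \ref{sec:objects} follows a point through the walls, and Section \ref{sec:local} computes the deformations of the resulting objects. In Section \ref{sec:murphy} we produce modules with arbitrary singularities and prove both theorems.

\subsection{Conventions}

The ground field is $\C$. Stability conditions are numerical, and satisfy the support property for the full lattice $\Knum$. For sheaves, stability means slope stability. We write $\hom$ and $\ext^j$ for dimensions. The notation $f\lesssim g$ means $f\leq cg$, with $c$ independent of the objects involved and of the small parameter $t$ of Section \ref{sec:rotate}.

The singularity type of a deformation functor is that of its hull. Two functors related by a smooth morphism have the same type.

\section{Bridgeland stability conditions}\label{sec:stab}

\subsection{Deformations and walls}

Let $\sigma=(Z,\Pslicing)$ be a stability condition. The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $E$. It is subadditive in triangles \cite[Proposition 3.3]{Ike21}. The distance between $\sigma$ and $\sigma'$ is the supremum over $E\neq0$ of $|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|$ and $|\log(m_\sigma(E)/m_{\sigma'}(E))|$. It is finite on each connected component \cite[\S8]{Bri07}.

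\begin{teo}[{\cite[\S\S7--8]{Bri07}, \cite{Bay19}}]\label{teo:deform}
There are absolute constants $\delta_0,c_0>0$ with the following property. For $\delta\leq\delta_0$, the set of central charges $Z'$ such that $|Z'(E)-Z(E)|\leq\delta|Z(E)|$ for all $\sigma$-semistable $E$ lifts continuously to stability conditions at distance at most $c_0\delta$ from $\sigma$. If $Z'-Z$ is real, the heart $\Pslicing((0,1])$ is unchanged.
\end{teo}

\begin{lemma}[{cf.\ \cite[\S9]{Bri08}}]\label{lemma:walls}
Fix $\sigma$ and a finite set of classes. If $\sigma'=(Z',\Pslicing')$ is close enough to $\sigma$, the following hold for objects $E$ with one of these classes.
\begin{enumerate}
\item If $E$ is $\sigma'$-semistable, then it is $\sigma$-semistable.
\item If $E\in\Pslicing(\phi)$, and $\Im(Z'(F)/Z'(E))<0$ for all subobjects $0\neq F\subsetneq E$ in $\Pslicing(\phi)$, then $E$ is $\sigma'$-stable.
\end{enumerate}
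\end{lemma}

\begin{proof}
In (1), the Harder--Narasimhan factors of $E$ for $\sigma$ have bounded mass, so their classes lie in a fixed finite set. Their phases are arbitrarily close to one another, hence equal. In (2), the same reasoning and (1) show that the $\sigma'$-stable factors of $E$ lie in $\Pslicing(\phi)$. If there were more than one, the first would violate the hypothesis.
\end{proof}

\subsection{Moduli spaces}

The geometric chamber of a smooth projective surface $S$ is connected \cite{Del25}, so $\Stab^\dagger(S)$ is well defined. For $\sigma\in\Stab^\dagger(S)$, the semistable objects of a fixed class $v$ and phase form an open substack of finite type in Lieblich's stack of complexes \cite{Lie06,Tod08,PT19}. This substack has a proper good moduli space $M_\sigma(v)$ \cite{AHLH23}, and is a $\mathbb G_m$-gerbe over the stable locus. Thus the completed local ring of $M_\sigma(v)$ at a stable object $E$ is a hull of $\Def_E$.

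\subsection{Arcara--Bertram}\label{subsec:AB}

Let $X$ be a smooth projective surface with an ample divisor $H$, such that $K_X$ is numerically a multiple of $H$. Put
\[ r=\ch_0,\qquad d=\frac{H.\ch_1}{H^2},\qquad e=\frac{\ch_2}{H^2},\qquad \mu=\frac dr. \]
For a torsion-free sheaf $E$, let $u_E\colon[0,r(E)]\to\R$ be the non-increasing step function given by its Harder--Narasimhan slopes. Then $\int u_E=d(E)$. The Bogomolov inequality and the Hodge index theorem give
\begin{equation}\label{eq:bog}
2e(E)\leq\textstyle\int u_E^2.
\end{equation}

Let $\A$ be the tilted heart generated by torsion sheaves, stable sheaves of positive slope, and shifts $F[1]$ of stable sheaves of non-positive slope. It is noetherian, and $\tau=(-e+r+id,\A)$ is a geometric stability condition; see \cite{AB13} and \cite[\S6]{MS17}. Line bundles numerically equivalent to $sH$ are $\tau$-stable \cite[Corollary 3.11]{BMS16}, and their phases tend to $\pm1$ as $s\to\pm\infty$.

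The next lemma is an instance of the mass-Hom bounds of \cite{HLR25}. Much more general results are available, cf.\ \cite{LLL26}, but this case has a short proof.

\begin{lemma}\label{lemma:masshom}
Fix a line bundle $L$ and a point $x\in X$. For $E\in\DC^b(X)$, the total dimensions of $H^\ast(X,E\otimes L)$ and of the derived fiber $E|_x$ are $\lesssim m_\tau(E)$.
\end{lemma}

\begin{proof}
Write $m=m_\tau$. Tensoring with $L$ preserves $\Stab^\dagger(X)$, so $m(E\otimes L)\lesssim m(E)$. We may therefore take $L=\O_X$. Fix $l\gg0$ and smooth curves $\Gamma,\Gamma'\in|lH|$ through $x$ meeting transversally. By subadditivity, $E\otimes\O_\Gamma$ and $E\otimes\O_{\Gamma\cap\Gamma'}$ have mass $\lesssim m(E)$. The second is a direct sum of shifted skyscraper sheaves, which bounds $E|_x$.

The first is a direct sum of shifts of sheaves $G$ on $\Gamma$. A subsheaf $G'\subset G$ is a subobject in $\A$, so the Harder--Narasimhan polygon of $G$ gives $e(G'),d(G')\leq m(G)$. Taking $G'$ to be generated by $H^0(G)$, we get $h^0(G)\leq\deg G'+\rk_\Gamma G'\lesssim m(G)$. Also $|\chi(G)|\lesssim m(G)$ by the support property. Hence $H^\ast(E\otimes\O_\Gamma)$ has dimension $\lesssim m(E)$, and
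\[ |h^j(E)-h^j(E(\pm lH))|\lesssim m(E). \]

We may assume that $E$ is semistable, of phase $\phi$; then only boundedly many $h^j(E)$ are non-zero. Comparing phases gives $h^j(E(-lH))=0$ if $\phi+j\leq3/4$. Serre duality gives $h^j(E(lH))=0$ if $\phi+j\geq5/4$. This bounds $h^j(E)$ for all but at most one $j$, and $|\chi(E)|\lesssim m(E)$ bounds the last.
\end{proof}

\section{The surfaces}\label{sec:surfaces}

From now on we fix integers $N\geq6$ and $\ell\geq1$ with $4\ell<N$, and write $S=S_N$.

\subsection{An orbifold model}

Let $\CC$ be the $N$th root stack of $\P^1$ at the zeros of $x^{N-1}-1$. Its stacky points $p_0,\dots,p_{N-2}$ are divisors with $\O(Np_i)\cong\O(1)$. The line bundle $A_0=\O(1)(-\sum p_i)$ satisfies $A_0^N\cong\O(1)$. Define $\CC'$ and $A_0'$ in the same way from $y^{N-1}-2$, and put
\[ \Y=\CC\times\CC',\qquad A=A_0\boxtimes A_0'. \]
Let $\pi\colon\X\to\Y$ be the cyclic cover $w^N=x-y$ in the total space of $A$. Thus $\pi_\ast\O_\X=\bigoplus_{s=0}^{N-1}A^{-s}$. Set $H=\pi^\ast A$.

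The branch divisor of \eqref{eq:surface} has simple normal crossings, so $\X$ is smooth. In local coordinates, $z$ is the product of $w$ and the equations of the stacky rulings. The stabilizer of a ruling therefore acts on its equation and on $w$ by inverse characters. It follows that the coarse space of $\X$ is the surface \eqref{eq:surface}. The only stacky points of $\X$ lie over the nodes of the branch divisor, and they have stabilizer $\mu_N\subset\mathrm{SL}_2$.

The canonical bundle $\omega_\X$ is the pullback of $\O(N-3,N-3)$. It is globally generated and is a multiple of $H$. In particular $S$ is minimal of general type. Every fiber of $x\colon S\to\P^1$ has a reduced component, so $\pi_1(S)$ is generated by loops in a general fiber. The fiber over $x=1$ is a tree of rational curves, so $S$ is simply connected.

Extracting $N$th roots of the ratios of the linear factors of $x^{N-1}-1$ gives a finite \'etale Galois cover $C\to\CC$ by a smooth projective curve. Define $C'$ likewise, and put $Y=C\times C'$ and $X=\X\times_\Y Y$. Then $X$ is a smooth projective surface, and $\X$ is its quotient stack by a finite group $\mathsf G$. We compute $r,d,e,\mu$ of objects on $\X$ or $\Y$ after pulling back to $X$.

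By the McKay correspondence \cite{BKR01}, the surface $S$ parametrizes $\mathsf G$-clusters in $X$, and the universal cluster gives an equivalence
\[ \DC^b(S)\cong\DC^b(\X). \]
We identify these categories. Skyscraper sheaves on $S$ become structure sheaves of clusters.

\subsection{Flat line bundles}

Let $\Omega_\ell$ be the quiver with vertices $0,\dots,\ell$ and three arrows $j\to i$ for each $j>i$. Put $\Lambda=\Lambda_\ell=\C\Omega_\ell\otimes\C\Omega_\ell$. Consider the degree zero line bundle
\[ L=\O_\CC(p_1+p_2+p_3+p_4-4p_0) \]
and its analogue $L'$ on $\CC'$. For $a=(i,j)\in\{0,\dots,\ell\}^2$, let $V_a=\pi^\ast(L^i\boxtimes L'^j)$. These are pairwise non-isomorphic. Their iterated extensions form an abelian category $\B$ of vector bundles on $\X$, with simple objects $V_a$.

\begin{lemma}\label{lemma:B}
The category $\B$ is equivalent to the category of finite-dimensional $\Lambda$-modules. There is a subfunctor $\EE(W,W')\subset\Ext^2_\X(W,W')$ on $\B$, exact in each variable, such that
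\begin{enumerate}
\item $\EE(W,J)=\Ext^2_\X(W,J)$ if $J$ is injective in $\B$;
\item $\dim\EE(W,W')\geq4\rk W\rk W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s\leq\ell$, the pushforwards of $L^s$ and $L^{-s}$ to $\P^1$ are $\O(-1)$ and $\O(-4)$. So $\ext^1(L^j,L^i)$ is $3$ if $j>i$, and $0$ otherwise. The iterated extensions of $L^0,\dots,L^\ell$ form a hereditary category with acyclic Ext-quiver $\Omega_\ell$. This is therefore the category of representations of $\Omega_\ell$. By the K\"unneth formula, exterior products of projectives (resp.\ injectives) have no higher Ext groups to (resp.\ from) the $L^i\boxtimes L'^j$. Hence the iterated extensions of these bundles on $\Y$ are the $\Lambda$-modules.

For two such extensions and $s>0$, the K\"unneth formula also shows that $\Ext^\ast_\Y(W,W'\otimes A^{-s})$ is concentrated in degree $2$. So $\pi^\ast$ preserves $\Hom$ and $\Ext^1$, which proves the first claim. The functor
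\[ \EE(W,W')=\bigoplus_{s=1}^{N-1}\Ext^2_\Y(W,W'\otimes A^{-s}) \]
is exact in each variable and satisfies (1). For $|i|\leq\ell$, the pushforward of $L^i\otimes A_0^{-4}$ to $\P^1$ has degree
\[ -4+4\lfloor(4+i)/N\rfloor+\lfloor(4-4i)/N\rfloor\leq-3, \]
so $h^1\geq2$. The summand $s=4$ now gives (2).
\end{proof}

Let $\PP$ be the sum of the projective covers of the $L^i$ on $\CC$, and define $\PP'$ similarly. Put $P=\pi^\ast(\PP\boxtimes\PP')$. Let $I_a$ be the injective hull of $V_a$ in $\B$, and $I=\bigoplus I_a$. Then
\begin{equation}\label{eq:PI}
\hom(P,V_a)=\hom(V_a,I)=1,\qquad \Ext^1(P,V_a)=\Ext^1(V_a,I)=0.
\end{equation}

\subsection{A local invariant}

For a coherent sheaf $G$ on $\CC$, put
\[ \beta(G)=\rk G+\rk\PP\cdot\deg G-\chi(\PP,G). \]
Note that $\beta(L^i)=0$ for $0\leq i\leq\ell$. By orbifold Riemann--Roch, $\beta(G)=\sum_i\lambda_i(G|_{p_i})$ for some rational linear forms $\lambda_i$ on the representation ring of $\mu_N$. Here fibers are derived. Define $\beta'$ on $\CC'$ in the same way.

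Let $x_i\in\X$ be the point over the diagonal with first coordinate $p_i$. Its stabilizer maps isomorphically to that of $p_i$. For $E\in\DC^b(\X)$, set $b_1(E)=\sum_i\lambda_i(E|_{x_i})$, and define $b_2$ symmetrically. The duality $E^\ast=E^\vee\otimes V_{(\ell,\ell)}$ permutes the $V_a$. We put
\[ b(E)=b_1(E)+b_2(E)+b_1(E^\ast)+b_2(E^\ast). \]
The multiplicities of characters in a derived fiber are Euler pairings with zero-dimensional sheaves. So $b$ is a rational linear form on $\Knum(\X)$. It vanishes on the $V_a$, and $|b(F)|\lesssim r(F)$ for vector bundles $F$.

\section{Almost flat bundles}\label{sec:gap}

This section proves the following gap theorem.

\begin{teo}\label{teo:gap}
There is $\epsilon>0$ such that every stable vector bundle $F$ on $\X$ with
\[ |d(F)|\leq\epsilon\, r(F),\qquad e(F)\geq-\epsilon\, r(F),\qquad b(F)\leq\epsilon\, r(F) \]
is one of the $V_a$.
\end{teo}

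Throughout the section, $F=F_\nu$ is a sequence of stable bundles on $\X$, of ranks $r=r_\nu$ and slopes $\mu=\mu_\nu$. We drop the index, and write $o(r)$ for a quantity whose ratio to $r$ tends to zero. We assume that
\begin{equation}\label{eq:almostflat}
d(F)=o(r),\qquad e(F)=o(r).
\end{equation}
The pullback of $F$ to $X$ is polystable. We first restrict $F$ to curves, then descend it approximately to $\Y$, and finally construct a morphism $P\to F$.

\subsection{Restriction to curves}

For a bundle $G$ on a curve or an orbicurve, let $\deg^+G\geq0$ be the largest degree of a subsheaf. It is subadditive in exact sequences. A sequence of bundles is \emph{balanced} if $\deg G$ and $\deg^+G$ are $o(r)$. This property passes to duals and direct summands, and can be checked on a finite cover.

\begin{lemma}\label{lemma:curve}
Let $G$ be a bundle on $\CC$, and $q\in\CC$ a non-stacky point. Then
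\[ \hom(\PP,G)-\rk G\lesssim\deg^+G,\qquad \hom(\PP(q),G)\lesssim\deg^+G. \]
In particular, $\beta(G)\geq-o(r)$ if $G$ is balanced. The same holds on $\CC'$.
\end{lemma}

\begin{proof}
Suppose that $\deg^+G=0$. Then $G$ is filtered by stable bundles $G'$ of non-positive degree. Each satisfies $\hom(\PP,G')\leq1$ and $\hom(\PP(q),G')=0$, which gives the claim.

Otherwise, let $G_+\neq0$ be the smallest subsheaf of degree $\deg^+G$. It exists because such subsheaves are closed under intersection, and it is saturated. Choose a surjection $G\to\O_q$ that is non-zero on $G_+$. Passing to the kernel lowers $\deg^+$ by at least $1/N$, and changes both Hom spaces by at most $\rk\PP$ dimensions. Now use induction.
\end{proof}

\begin{lemma}\label{lemma:restrict}
Fix $l$ with $lH$ very ample on $X$. Then $\deg^+(F|_\Gamma)=o(r)$ in the following cases:
\begin{enumerate}
\item $\Gamma$ is any smooth curve in $|lH|$;
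\item $\Gamma$ is a general fiber of $X\to C$ or of $X\to C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we follow Bogomolov, cf.\ \cite[\S7.3]{HL10}. Let $G$ be a quotient bundle of $F|_\Gamma$ of rank $s$, and let $F'=\ker(F\to G)$. As $F(-\Gamma)\subset F'\subset F$, we have $0\leq\mu-u_{F'}\leq l$. Also $\int(\mu-u_{F'})=ls$. Hence $\int u_{F'}^2\leq l^2s+o(r)$. On the other hand,
\[ 2e(F')=2e(F)+l^2s-2\deg G/H^2. \]
So \eqref{eq:bog} gives $\deg G\geq-o(r)$, uniformly in $G$. This suffices, as $\deg F|_\Gamma=o(r)$.

For (2), give $F$ a Hermite--Einstein metric for a fixed K\"ahler form in the class $H$ \cite{Don85}. Let $\Phi$ be its curvature, measured in the Hilbert--Schmidt norm. Then $\|\Phi\|^2_{L^2(X)}$ is a fixed linear combination of $e(F)$ and $r\mu^2$, so it is $o(r)$. By Fubini's theorem, there are smooth fibers $\Gamma$ with $\|\Phi\|^2_{L^2(\Gamma)}=o(r)$. If $G\subset F|_\Gamma$ is a subbundle with orthogonal projector $\Pi$, the Chern--Weil formula gives
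\[ \deg G\lesssim\int_\Gamma|\mathrm{tr}(\Pi\Phi)|\lesssim\sqrt r\,\|\Phi\|_{L^2(\Gamma)}=o(r). \]
The bound passes to the general fiber, since $\deg^+$ is upper semicontinuous.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{lemma:descent}
There are vector bundles $F_0\subset\pi_\ast F$ on $\Y$ such that:
\begin{enumerate}
\item $r(F_0)=r+o(r)$, $e(F_0)=o(r)$, and the slopes $u_{F_0}$ are uniformly bounded;
\item the restrictions $G$ and $G'$ of $F_0$ to general fibers $\CC\times\{q'\}$ and $\{q\}\times\CC'$ are balanced;
\item $\beta(G)=b_1(F)+o(r)$ and $\beta'(G')=b_2(F)+o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ generate the Galois group of $\pi$, and put $E=\pi^\ast\pi_\ast F$. The fiber product $\X\times_\Y\X$ is the union of the graphs of the powers of $g$. Each graph is cut out by a section of $H$ in the total space of $H$ over $\X$. So $E$ has a filtration with quotients
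\[ g^{i\ast}F(-iH),\qquad 0\leq i<N, \]
and the quotient with $i=0$ is the counit $E\to F$.

Let $v$ be the step function equal to $\mu-i$ on $(ir,(i+1)r]$, and let $u=u_E$. The above quotients are semistable, so $\int_0^su\leq\int_0^sv$ for all $s$, with equality at $s=Nr$. As $u$ is non-increasing, summation by parts gives $\int u(v-u)\geq0$. Therefore
\begin{equation}\label{eq:L2}
\textstyle\int(v-u)^2+\bigl(\int u^2-2e(E)\bigr)\leq\int v^2-2e(E)=N\bigl(r\mu^2-2e(F)\bigr)=o(r).
\end{equation}
The second term on the left is a sum of non-negative contributions from the Harder--Narasimhan factors of $E$, by \eqref{eq:bog}.

Let $F_0$ be the part of the Harder--Narasimhan filtration of $\pi_\ast F$ with slopes greater than $-1/2$. It is saturated, hence locally free. Finite pullback preserves semistability, so $\pi^\ast F_0$ is the corresponding part of $E$. From \eqref{eq:L2} we get $r(F_0)=r+o(r)$ and $\int u_{F_0}^2=o(r)$. It follows that $d(F_0)=o(r)$, and the second term of \eqref{eq:L2} gives $e(F_0)=o(r)$. This proves (1).

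The inclusion $\pi^\ast F_0\subset E$ is a subbundle away from finitely many points, so it stays injective on every curve. Lemma \ref{lemma:restrict}(2) and the filtration of $E$ show that $\deg^+G$ and $\deg^+G'$ are $o(r)$. A fixed positive combination of $\deg G$ and $\deg G'$ equals $d(F_0)=o(r)$. This proves (2).

For (3), let $x\in X$ lie over a stacky point, and choose a smooth $\Gamma\in|lH|$ through $x$. Let $K$ and $M$ be the kernel and image of $\pi^\ast F_0|_\Gamma\to F|_\Gamma$, and let $n$ be the colength of $M$ in its saturation. Lemma \ref{lemma:restrict}(1) gives $\deg M+n\leq o(r)$. The sheaf $K$ lies in the part of $E|_\Gamma$ with $i\geq1$, so the same lemma gives $\deg K+(H.\Gamma)\rk K\leq o(r)$. Since $\deg K+\deg M=o(r)$, both $n$ and $\rk K$ are $o(r)$.

Thus the map of fibers $\pi^\ast F_0|_x\to F|_x$ has kernel and cokernel of dimension $o(r)$. It is equivariant for the stabilizer of $x$, so $b_1(F)=b_1(\pi^\ast F_0)+o(r)$. The representation of $\mu_N$ on $F_0$ is constant along $\{p_i\}\times\CC'$, so $b_1(\pi^\ast F_0)=\beta(G)$. The argument for $b_2$ is the same.
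\end{proof}

\subsection{Producing a morphism}

\begin{lemma}\label{lemma:morphism}
We have $b_1(F),b_2(F)\geq-o(r)$. If both are $o(r)$, then $\Hom(P,F)\neq0$ for $\nu\gg0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas \ref{lemma:curve} and \ref{lemma:descent}. Assume now that $\beta(G)$ and $\beta'(G')$ are $o(r)$. Let $p\colon\Y\to\CC'$ be the projection, and put
\[ \GG=F_0\otimes(\PP^\vee\boxtimes\O),\qquad M=p_\ast\GG. \]
Then $\rk M\geq\chi(\PP,G)=r+o(r)$. By adjunction $\Hom(\PP',M)\subset\Hom(P,F)$. So it is enough to prove that $\deg M=o(r)$ and $\beta'(M)\leq o(r)$, since then $\chi(\PP',M)\geq r-o(r)$.

\emph{Step 1: $M$ is balanced.} We work on the cover, with projection $\tilde p\colon C\times C'\to C'$. Let $\GG'$ be either $\GG$ or $\GG^\vee\otimes\omega_C$. For a sum $D$ of general points of $C$, we have an exact sequence
\[ 0\to\tilde p_\ast\GG'(-D)\to\tilde p_\ast\GG'\to\textstyle\bigoplus_{q\in D}\GG'|_{\{q\}\times C'}. \]
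The slopes of $\GG'$ are bounded, so we can fix $\deg D$ such that all slopes of $\GG'(-D)$ are negative. The pullback of a semistable bundle of positive degree on $C'$ is semistable of positive slope, so it has no maps to $\GG'(-D)$. Hence the first term has $\deg^+=0$. The last term is balanced. It follows that $\deg^+\tilde p_\ast\GG'=o(r)$.

By relative duality, $\deg R^1\tilde p_\ast\GG\geq-\deg\tilde p_\ast(\GG^\vee\otimes\omega_C)\geq-o(r)$. By Grothendieck--Riemann--Roch and Lemma \ref{lemma:descent}, $\deg R\tilde p_\ast\GG=o(r)$. Therefore $\deg\tilde p_\ast\GG\geq-o(r)$, and $\tilde p_\ast\GG$ is balanced. The pullback of $M$ to $C'$ is a direct summand of this bundle.

\emph{Step 2: $\beta'(M)\leq o(r)$.} Evaluation at a general point $q\in\CC$ gives a map $M\to M':=(G')^{\oplus\rk\PP}$. Its kernel $K$ has rank $\hom(\PP(q),G)=o(r)$, by Lemma \ref{lemma:curve}. Let $\overline M$ be the saturation of the image, and $T=\overline M/(M/K)$. As $M$ and $M'$ are balanced, the equality
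\[ \deg K+\deg\overline M-\deg T=\deg M \]
forces its three terms to be $o(r)$. In particular $\beta'(K)$ and $\beta'(T)$ are $o(r)$, and $M'/\overline M$ is balanced. By Lemma \ref{lemma:curve},
\[ \beta'(M)=\beta'(M')-\beta'(M'/\overline M)+o(r)\leq o(r).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:gap}]
Take a sequence of counterexamples with $\epsilon\to0$. By \eqref{eq:bog}, both $F$ and $F^\ast$ satisfy \eqref{eq:almostflat}. Each of the four terms of $b(F)$ is at least $-o(r)$, so each is $o(r)$. By Lemma \ref{lemma:morphism}, both $F$ and $F^\ast$ eventually receive a non-zero map from some $V_a$. One of the two has non-positive slope, and by stability it is isomorphic to that $V_a$. This is a contradiction.
\end{proof}

\section{Leaving the geometric chamber}\label{sec:rotate}

Fix a norm on $\Knum(\X)_\R$ with $|r(E)|\leq\|E\|$, and put
\[ h(E)=\|E\|+\sum_{a,j}\bigl(\ext^j(V_a,E)+\ext^j(E,V_a)\bigr). \]
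This function is invariant under shifts and subadditive in triangles.

The stability condition $\tau$ of Subsection \ref{subsec:AB} is $\mathsf G$-invariant. It induces a slicing of $\DC^b(\X)$, whose semistable objects are those with semistable pullback \cite{MMS09}. We keep the names $\tau$ and $\A$. By the holomorphic Lefschetz formula, the class of $E$ in $\Knum(\X)$ is determined by its class on $X$ and by its derived fibers at the stacky points. So Lemma \ref{lemma:masshom} and Serre duality give
\begin{equation}\label{eq:hmass}
h(E)\lesssim m_\tau(E).
\end{equation}
In particular, $\tau$ has the support property for $\Knum(\X)$.

\subsection{Limits}

Fix a small rational number $\kappa>0$. Put $\hat e=e-\kappa b$, and for $\zeta\in\C$ set
\[ Z_\zeta=-\hat e+\zeta r+id. \]
Note that $Z_\zeta(V_a)=\zeta$, and that $Z_0$ has discrete image. For $\kappa$ small enough, we have the following three properties.
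\begin{enumerate}
\item[\textbf{K1.}] The function $\hat e$ is positive on non-zero zero-dimensional sheaves.
\item[\textbf{K2.}] The pair $\sigma_1=(Z_1,\A)$ is a stability condition, and $h\lesssim m_{\sigma_1}$.
\item[\textbf{K3.}] There are $c_1,c_2>0$ such that $\hat e(F)/r(F)\leq c_1\mu(F)^2-c_2$ for every stable bundle $F$ other than the $V_a$.
\end{enumerate}
Indeed, \textbf{K1} involves only finitely many classes of simple sheaves, and \textbf{K2} follows from \eqref{eq:hmass} and Theorem \ref{teo:deform}. For \textbf{K3}, recall that $e/r\leq\mu^2/2$ and that $|b|/r$ is bounded. Take $\kappa$ with $\kappa|b|/r\leq\epsilon/2$. One of the three inequalities of Theorem \ref{teo:gap} fails for $F$. If $e/r<-\epsilon$, then $\hat e/r\leq-\epsilon/2$. If $b/r>\epsilon$, then $\hat e/r\leq\mu^2/2-\kappa\epsilon$. The case $|\mu|>\epsilon$ is covered by taking $c_1$ large.

We call a stable object \emph{light} if it is a shift of some $V_a$, and \emph{heavy} otherwise.

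\begin{prop}\label{prop:limit}
For $0<t\leq1$, the pair $\sigma_t=(Z_t,\A)$ is a stability condition. The $V_a$ are stable of phase $0$, and heavy stable objects satisfy $h(E)\lesssim|Z_t(E)|$, uniformly in $t$.
\end{prop}

\begin{proof}
The objects of $\A$ with $d=0$ form a Serre subcategory of finite length. Its simple objects are the simple zero-dimensional sheaves and the shifts $F[1]$ of stable bundles of slope zero. By \textbf{K1} and \textbf{K3}, $Z_t$ is negative on them for all $t>0$. Since $\A$ is noetherian and $d$ is discrete, $Z_t$ has the Harder--Narasimhan property \cite[Proposition 4.10]{MS17}. The heavy simple objects satisfy $c_2|r|\leq|Z_t|$. So for $t\leq1$ they have $h\lesssim|Z_1|\lesssim|Z_t|$.

It remains to bound $h(E)$ for $Z_t$-semistable $E\in\A$ with $d(E)>0$; the support property then follows. We use induction on $d(E)$, as in \cite[\S3]{BMS16}.

The set of $s\geq t$ for which $E$ is $Z_s$-semistable is a closed interval. For each $s>0$, the function $\hat e-sr$ is bounded above on subobjects of $E$, and the values $(r,d,\hat e)$ lie in a lattice. So near any given $s$, only finitely many of these values can destabilize $E$. If the interval has a finite right endpoint $s$, then $E$ is therefore an extension of two $Z_s$-semistable objects of the same phase and of smaller positive $d$.

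We claim that
\[ \Delta(E):=c_1d(E)^2-r(E)\hat e(E)-c_2r(E)^2\geq0. \]
Suppose first that the interval is unbounded. Letting $s\to\infty$, every non-zero subobject $E'$ has $d(E')>0$ and $r(E')/d(E')\geq r(E)/d(E)$. If $r(E)=0$ the claim is clear. If $r(E)>0$, it follows that $E$ is a torsion-free semistable sheaf of positive slope. If $r(E)<0$, it follows that $H^0(E)$ is zero-dimensional and $H^{-1}(E)$ is semistable of negative slope. In both cases the claim follows from \textbf{K1}, and from \textbf{K3} applied to the double duals of the stable factors.

If the interval ends at $s$, the claim holds for the two factors by induction. The form $\Delta$ is negative on the line $\ker Z_s$ in the space with coordinates $(r,d,\hat e)$. So the vectors with $\Delta\geq0$ whose charge lies on a fixed ray form a convex cone, and the claim holds for $E$.

Substituting $\hat e=tr-\Re Z_t$ in $\Delta\geq0$ gives $c_2r^2\leq c_1|Z_t|^2+|r||Z_t|$. Thus $|r(E)|\leq c_3|Z_t(E)|$ for a constant $c_3$. Consequently $\exp(-c_3s)|Z_s(E)|$ is non-increasing in $s$ while $E$ stays semistable. We deduce that
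\[ h(E)\leq c\,\exp(c_3(1-t))\,|Z_t(E)|\qquad(t\leq1), \]
where $c$ is the constant in \textbf{K2}. Indeed, if $E$ stays semistable up to $s=1$, this follows from \textbf{K2}. Otherwise we apply induction to the two factors at the endpoint $s$, where $|Z_s|$ is additive and $h$ is subadditive.
\end{proof}

\subsection{Rotation}

The next statement is close in spirit to the deformations of lax stability conditions in \cite{BPPW22}.

\begin{prop}\label{prop:rotate}
Fix $\Theta>0$. There is a constant $c_4$ such that, for all small $t>0$, the path
\[ Z^\theta=Z_{t\exp(i\pi\theta)},\qquad 0\leq\theta\leq\Theta, \]
lifts to a path of stability conditions $\sigma^\theta=(Z^\theta,\Pslicing^\theta)$ starting at $\sigma_t$. The $V_a$ are $\sigma^\theta$-stable of phase $\theta$, and heavy $\sigma^\theta$-stable objects satisfy $h(E)\leq c_4|Z^\theta(E)|$.
\end{prop}

\begin{proof}
For $n=1,2$, let $(\ast_n)$ be the condition that $t|r(E)|\leq n|Z^\theta(E)|$ for all $\sigma^\theta$-semistable $E$. By Proposition \ref{prop:limit}, $(\ast_1)$ holds at $\theta=0$. By Theorem \ref{teo:deform}, wherever $(\ast_1)$ holds we can extend the lift by a step of fixed length, on which $(\ast_2)$ holds.

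Assume therefore that the lift exists and satisfies $(\ast_2)$ on $[0,\theta]$. We prove the assertions of the proposition at $\theta$, with $c_4$ independent of $t$. They imply $(\ast_1)$ at $\theta$ if $tc_4\leq1$, so finitely many steps finish the proof.

Suppose that $V_a$ becomes strictly semistable somewhere on $[0,\theta]$. A stable factor $E$ then has mass less than $t$, so $(\ast_2)$ gives $|Z_0(E)|<3t$. By discreteness $Z_0(E)=0$. But then the mass of $E$ is a positive multiple of $t$, a contradiction. So $V_a$ remains stable, and its phase is $\theta$.

By $(\ast_2)$ and Theorem \ref{teo:deform}, the distance from $\sigma^0$ to $\sigma^\theta$ is bounded in terms of $\Theta$. Let $E$ be a heavy $\sigma^\theta$-stable object, shifted to have phase in $(\theta,\theta+1]$, and put $m=|Z^\theta(E)|$. Then
\begin{equation}\label{eq:vanish}
\Hom(P[j],E)=0\ \text{ for }j\geq1,\qquad \Hom(E,I[j])=0\ \text{ for }j\leq0.
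\end{equation}
Filter $E$ by $\sigma^0$-stable factors of non-increasing phase. These phases lie in a bounded interval, and the total mass is $\lesssim m$. By Proposition \ref{prop:limit}, the sum of $h$ over the heavy factors is $\lesssim m$. It remains to bound the number $n_j$ of factors of the form $V_a[j]$.

Let $E_j$ and $E_{>j}$ be the parts of $E$ of $\sigma^0$-phase $j$ and of phase greater than $j$. For $j\geq1$, \eqref{eq:vanish} gives an injection $\Hom(P[j],E_j)\subset\Hom(P[j],E_{>j}[1])$. Hence
\[ \hom(P[j],E_j)\lesssim m+\sum_{j'>j}n_{j'}. \]
The function $\hom(P[j],-)-\ext^1(P[j],-)$ is superadditive on short exact sequences in $\Pslicing^0(j)$. It equals $1$ on light factors by \eqref{eq:PI}, and its absolute value is $\lesssim h$ on heavy ones. Therefore $n_j\lesssim m+\sum_{j'>j}n_{j'}$. Descending induction over the bounded range of $j$ gives $n_j\lesssim m$ for $j\geq1$. The dual argument, with $I$ and ascending induction, treats $j\leq0$. Thus $h(E)\lesssim m$.
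\end{proof}

\section{Stable objects via wall-crossing}\label{sec:objects}

\subsection{Stable factors of a point}

\begin{lemma}\label{lemma:oneheavy}
Fix $\Theta$ and $\rho$, and let $t$ be small. Let $T$ be a simple zero-dimensional sheaf, and let $T\to E$ be a morphism whose cone is an iterated extension of light objects. Assume that $|r(E)|\leq\rho$. If $E$ is $\sigma^\theta$-semistable of phase in $(1/2,3/2)$, then exactly one of its Jordan--H\"older factors is heavy. If moreover $\theta\notin\mathbb Z$, then $E$ is stable.
\end{lemma}

\begin{proof}
Put $p=\hat e([pt])$, and enlarge $\rho$ so that $\rho\geq2pc_4$. Let $\Sigma_\theta$ be the set of $\sigma^\theta$-semistable objects of phase in $(1/2,3/2)$ with $Z_0\in[-p,0)$ and $|r|\leq\rho$. It contains $E$, since $T$ is a subquotient of a cluster.

Let $F'$ be a heavy factor of some $F\in\Sigma_\theta$. Then $\|F'\|\leq c_4|Z^\theta(F)|\leq2pc_4$, and $|\Im Z^\theta(F')|\leq t\rho$. So $|d(F')|\leq2t\rho$, which forces $d(F')=0$. Next, $\Re Z^\theta(F')<0$ and $|Z^\theta(F')-Z_0(F')|<|Z^\theta(F')|$, so $Z_0(F')<0$. The numbers $Z_0(F')$ add up to $Z_0(F)$. Hence $F'\in\Sigma_\theta$. We also see that the stable members of all the $\Sigma_\theta$ have finitely many classes.

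The category $\B[1]$ is a Serre subcategory of $\A$. Let $\K$ consist of the objects whose $\A$-cohomology in non-zero degrees lies in $\B[1]$. It is closed under extensions and contains the light objects. We claim that $\Sigma_\theta\subset\K$ for all $\theta$. By the previous paragraph, it is enough to check this on stable members. It holds at $\theta=0$. The set of $\theta$ where it holds is closed, because stability is an open condition. It is open by Lemma \ref{lemma:walls}(1). This proves the claim.

Taking $\A$-cohomology in degree zero sends triangles in $\K$ to short exact sequences in $\A/\B[1]$. It sends $E$ to the simple object $T$, and light factors to zero. It sends heavy factors of $E$ to non-zero objects, as they have $Z_0\neq0$. So there is exactly one heavy factor. Finally, if $\theta\notin\mathbb Z$, then $Z^\theta(E)$ is not a real multiple of $\exp(i\pi\theta)$, so there are no light factors.
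\end{proof}

\begin{cor}\label{cor:geometric}
For $0\leq\theta\leq1$, the stability condition $\sigma^\theta$ lies in the closure of the geometric chamber of $S$. In particular, the whole path lies in $\Stab^\dagger(S)$.
\end{cor}

\begin{proof}
We may assume $\theta<1$. Simple zero-dimensional sheaves are $\sigma^0$-stable of phase $1$, and remain so by Lemma \ref{lemma:oneheavy}. So the structure sheaf of a cluster lies in $\Pslicing^\theta(1)$, and its subobjects there are its subsheaves.

The linear form $\vartheta=e/e([pt])-\chi(\O_\X,-)$ vanishes on $[pt]$. A proper subsheaf of the structure sheaf of a cluster has no invariant sections, so $\vartheta$ is positive on it if it is non-zero. By Lemma \ref{lemma:walls}(2), all clusters are stable of phase $1$ for the deformation of $\sigma^\theta$ with central charge $Z^\theta+i\delta\vartheta$, when $\delta>0$ is small.
\end{proof}

\subsection{Successive modifications}

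Fix a non-stacky point $x\in\X$, and put $Q_0=\O_x$. We define objects $Q_k$ such that $\Ext^\ast(W,Q_k)$ is concentrated in degree $k$ for all $W\in\B$. Given $Q_k$, the functor $\Ext^k(-,Q_k)$ is exact on $\B$, so it is represented by an injective object $J_{k+1}\in\B$. The universal class defines a triangle
\begin{equation}\label{eq:Q}
J_{k+1}[-k]\to Q_k\to Q_{k+1}\to J_{k+1}[1-k].
\end{equation}
By Lemma \ref{lemma:B}, $Q_{k+1}$ has the required property. For $k\geq1$, composition with $Q_k\to J_k[2-k]$ gives an isomorphism
\begin{equation}\label{eq:extQ}
\Ext^k(W,Q_k)\cong\EE(W,J_k).
\end{equation}
We have $J_1=I$ and $Q_1=\ker(I\to\O_x)[1]$. For $k\geq2$, the top cohomology sheaf of $Q_k$ is $J_k$, in degree $k-2$.

\begin{lemma}\label{lemma:Qstable}
Fix $k$, and let $\Theta=k+1$. For small $t$, the object $Q_k$ is $\sigma^k$-stable of phase $1$.
\end{lemma}

\begin{proof}
Take $\rho$ larger than $|r(Q_j)|$ for all $j\leq k$. The object $Q_0$ is $\sigma^0$-stable. Suppose that $Q_j$ is $\sigma^j$-stable of phase $1$, with $j<k$. By Lemma \ref{lemma:oneheavy} it remains stable for $j\leq\theta<j+1$, so it lies in $\Pslicing^{j+1}(1)$. The object $J_{j+1}[-j]$ lies in the same abelian category. The map $J_{j+1}[-j]\to Q_j$ is bijective on $\Hom(V_a[-j],-)$ for all $a$, so it is a monomorphism. Its cokernel is $Q_{j+1}$.

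This cokernel has no light subobject, since $\Ext^j(V_a,Q_{j+1})=0$. It has no light quotient, since its cohomology sheaves lie in degrees less than $j$. It has only one heavy factor by Lemma \ref{lemma:oneheavy}, so it is stable.
\end{proof}

Let $n_a(J)$ be the multiplicity of $I_a$ in an injective object $J$. By Lemma \ref{lemma:B},
\[ n_a(J_{k+1})=\dim\EE(V_a,J_k)\geq4n_a(J_k). \]
So there is an injective object $\tilde J_k$ with multiplicities $n_a(J_k)-n_a(J_{k-1})+\dots\pm n_a(J_1)$. It satisfies
\begin{equation}\label{eq:tildeJ}
n_a(\tilde J_k)\geq3^{k-1},\qquad \tfrac34\rk J_k\leq\rk\tilde J_k\leq\rk J_k,\qquad [Q_k]=[pt]+(-1)^k[\tilde J_k].
\end{equation}

\subsection{Objects with the class of a point}

Let $k\geq1$ and $W\in\B$. By \eqref{eq:extQ}, a class $\xi\in\EE(W,J_k)$ defines an extension
\begin{equation}\label{eq:E}
Q_k\to E_\xi\to W[1-k]\xrightarrow{\ \xi\ }Q_k[1].
\end{equation}
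We will use two non-degeneracy conditions, imposed for all $a$.
\begin{enumerate}
\item[\textbf{N1.}] We have $\xi\circ\alpha\neq0$ for every non-zero $\alpha\colon V_a\to W$.
\item[\textbf{N2.}] We have $\psi\circ\xi\neq0$ for every non-zero $\psi\colon J_k\to V_a$.
\end{enumerate}

\begin{prop}\label{prop:stable}
Let $W$ be any $\Lambda$-module with the dimension vector of $\tilde J_k$. A general $\xi$ satisfies \textbf{N1} and \textbf{N2}. The object $E_\xi$ then has class $[pt]$, and is $\sigma^{k+\delta}$-stable for all small $\delta>0$.
\end{prop}

\begin{proof}
As $\EE$ is exact, the equation $\xi\circ\alpha=0$ has codimension $\dim\EE(V_a,J_k)\geq\rk W$. The map $\alpha$ varies in a projective space of dimension less than $\rk W$. So \textbf{N1} holds for general $\xi$. The same count applies to \textbf{N2}, since $\dim\EE(W,V_a)\geq4\rk W\geq\rk J_k$. The class of $E_\xi$ is $[pt]$ by \eqref{eq:tildeJ}.

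By Lemma \ref{lemma:Qstable}, \eqref{eq:E} is a short exact sequence in $\Pslicing^k(1)$, with $Q_k$ simple. Condition \textbf{N1} says that $E_\xi$ has no light subobject. So every non-zero subobject contains $Q_k$, and every proper quotient is an iterated extension of the $V_a[1-k]$. For $Z^{k+\delta}$, such a quotient has phase $1+\delta$, while $E_\xi$ has phase $1$. We conclude by Lemma \ref{lemma:walls}(2).
\end{proof}

\section{Local structure}\label{sec:local}

Deformations of a complex need not induce flat deformations of its cohomology sheaves. Condition \textbf{N2} guarantees that they do in our case, so that no explicit model of $R\Hom(E_\xi,E_\xi)$ is needed.

\begin{lemma}\label{lemma:trunc}
Let $W\in\B$ be arbitrary, and assume that $\xi$ satisfies \textbf{N2}. Then truncation defines a smooth morphism $\Def_{E_\xi}\to\Def_{Q_k}\times\Def_W$.
\end{lemma}

\begin{proof}
Write $E=E_\xi$, and embed $W$ in an injective object $J$ of $\B$. The description of the top cohomology sheaf of $Q_k$ gives $\Hom(Q_k,J[2-k])=\Hom(J_k,J)$. As $\Ext^1(W,J)=0$, we get an exact sequence
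\[ 0\to\Hom(E,J[2-k])\to\Hom(J_k,J)\xrightarrow{\ -\circ\xi\ }\EE(W,J). \]
The last map is injective. Indeed, let $\psi\neq0$ have image $W'$. Since $W'$ has a simple quotient, \textbf{N2} shows that $\psi\circ\xi$ is non-zero in $\EE(W,W')$, and this space embeds in $\EE(W,J)$. Thus $\Hom(E,J[2-k])=0$.

Let $E_R$ be a deformation of $E$ over a local Artin algebra $R$. By this vanishing, the map $E\to W[1-k]\to J[1-k]$ lifts to $E_R\to J\otimes R[1-k]$. The top cohomology sheaf $W_R=H^{k-1}(E_R)$ satisfies $W_R\otimes_R\C=W$. So $W_R\to J\otimes R$ is a map to an $R$-flat sheaf that is injective on the closed fiber. By the local criterion for flatness, it is injective with flat cokernel, and so $W_R$ is flat. Hence $W_R$ and $\tau_{\leq k-2}E_R$ are deformations of $W$ and $Q_k$. This defines the morphism.

Suppose that these two deformations are lifted along a small extension of $R$. The obstruction to lifting the extension class between them lies in $\Ext^{k+1}(W,Q_k)=0$. The cone of a lifted class gives the required lift of $E_R$.
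\end{proof}

\begin{lemma}\label{lemma:Qsmooth}
The functor $\Def_{Q_k}$ is smooth for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $K=\ker(I\to\O_x)$. The group $\Ext^1(K,I)$ is the kernel of $\Ext^2(\O_x,I)\to\Ext^2(I,I)$. The dual of this map is
\[ \Hom(I,I\otimes\omega_\X)\to\Hom(I,\O_x\otimes\omega_\X). \]
It is surjective, because $\End(I)\cong\Hom(I,\O_x)$ and $\omega_\X$ is globally generated. So $\Ext^1(K,I)=0$. As in the previous proof, every deformation of $K$ is then the kernel of a flat quotient of $I\otimes R$. Such quotients are parametrized by the smooth projective bundle $\P(I)$. This settles the case $k=1$.

By \eqref{eq:Q}, we have $Q_{k+1}=E_\xi$ for the universal class $\xi\in\EE(J_{k+1},J_k)$, up to sign. This class satisfies \textbf{N2}. Indeed, if $\psi\circ\xi=0$, then $\psi$ kills $\EE(W,J_k)$ for all $W$, whereas a non-zero $\psi$ maps this space onto $\EE(W,V_a)$, which is non-zero for $W\neq0$. As $\Ext^1(J_{k+1},J_{k+1})=0$, Lemma \ref{lemma:trunc} gives the inductive step.
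\end{proof}

A deformation of $W$ over $R$ is an $R$-flat object of $\B$ with an action of $R$. So the deformations of $W$ as a sheaf and as a $\Lambda$-module agree. The two lemmas now give the following.

\begin{cor}\label{cor:local}
In the situation of Proposition \ref{prop:stable}, the hull of $\Def_{E_\xi}$ is a power series ring over the hull of the $\Lambda$-module $W$.
\end{cor}

\section{Arbitrary singularities}\label{sec:murphy}

\subsection{Commuting pairs}

The quiver $\Omega_1$ is the Kronecker quiver with three arrows. Suppose that $a_1,a_2,a_1',a_2'$ are endomorphisms of $\C^n$ with $[a_i,a_j']=0$ for all $i,j$. We obtain a $\Lambda_1$-module by placing $\C^n$ at the four vertices, with arrows $(1,a_1,a_2)$ in one direction and $(1,a_1',a_2')$ in the other. We call it a \emph{square module of size $n$}. The identity arrows stay invertible in any deformation, so deforming the module amounts to deforming the four matrices, subject to the same relations and up to conjugation.

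\begin{prop}\label{prop:square}
Every singularity type defined over $\Q$ is the type of a square module.
\end{prop}

\begin{proof}
Consider schemes parametrizing finitely many points and lines in $\P^2$ with prescribed incidences. By the scheme-theoretic form of Mn\"ev's theorem \cite{Laf03,LV13}, the given type occurs at some configuration on such a scheme.

Order the points and lines by the prescribed incidences, and add a largest element. Let $B$ be the incidence algebra of this poset. Its Hochschild cohomology is the cohomology of the nerve of the poset \cite{GS83}, which is a cone. So $HH^2(B)=0$. The configuration is a diagram of subspaces of $\C^3$, and thus a $B$-module $M$. A deformation of $M$, together with a trivialization of its top space, is a deformation of the configuration. Hence $\Def_M$ has the given type.

For $s\gg0$, let $D$ be the algebra of $s\times s$ matrices over the triangular algebra $\left(\begin{smallmatrix}B&M\\0&\C\end{smallmatrix}\right)$. The natural map from $\Def_M$ to the functor $\Def_D$ of deformations of the algebra $D$ is smooth. Indeed, matrix units and idempotents lift along small extensions, and trivializations of the deformation of $B$ lift because $HH^2(B)=0$.

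The algebra $D$ is generated by two elements. Take one to be diagonal with distinct scalar entries. Take the other to have $1$ off the diagonal, and generators of the triangular algebra on the diagonal. Let $a_1,a_2$ be the left multiplications by these elements on $D$, and $a_1',a_2'$ the right multiplications. They define a square module $W_0$.

Consider a deformation $(U_R,a_i,a_j')$ over $R$, together with a lift $v\in U_R$ of $1\in D$. Let $D_R\subset\End_R(U_R)$ be the subalgebra generated by the $a_i$. Evaluation at $v$ maps $D_R$ onto $U_R$, by Nakayama's lemma. It is also injective, since $v$ generates $U_R$ under the $a_j'$, which commute with $D_R$. So $D_R$ is a flat deformation of $D$, and the $a_j'$ are right multiplications. In other words, these data are equivalent to a deformation of $D$ with two lifts of each generator. The functor of such data is smooth over both $\Def_{W_0}$ and $\Def_D$.
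\end{proof}

\subsection{Adjusting the dimension vector}

\begin{lemma}\label{lemma:pad}
Let $W_0$ be a square module of size $n$, and assume that $3^{k-1}16^{\ell-1}\geq4n$. Then there is a $\Lambda_\ell$-module $W$ with the dimension vector of $\tilde J_k$ and the singularity type of $W_0$.
\end{lemma}

\begin{proof}
We identify $\Lambda_1$-modules with $\Lambda_\ell$-modules supported on $\{\ell-1,\ell\}^2$. No arrow enters this set of vertices from outside, so injective modules stay injective. Restriction to these vertices gives an exact sequence
\[ 0\to W''\to\tilde J_k\to J'\to0. \]
Quotients of injective representations of $\Omega_\ell$ are injective. Applying this in each tensor factor shows that $J'$ is injective. Hence $\Ext^2_\Lambda(-,W'')=0$. Also $\Hom(W'',J')=0$, so $\Ext^1(W'',W'')=0$.

There are $4^j$ paths in $\Omega_\ell$ starting at $j$. The two indecomposable injectives of $\Omega_1$ have dimension vectors $(1,3)$ and $(0,1)$. So the sum of the indecomposable injectives of $\Omega_\ell$ restricts to $4^{\ell-1}$ copies of each. By \eqref{eq:tildeJ}, $J'$ contains each indecomposable injective $\Lambda_1$-module at least $3^{k-1}16^{\ell-1}$ times. In the basis given by these four modules, the dimension vector of $W_0$ is $n(1,-2,-2,4)$. We can therefore find an injective $\Lambda_1$-module $J$ such that $W'=W_0\oplus J$ has the dimension vector of $J'$. Put $W=W'\oplus W''$.

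Restriction to the two sets of vertices defines a morphism $\Def_W\to\Def_{W'}\times\Def_{W''}$. It is smooth because $\Ext^2_\Lambda(W',W'')=0$. As $W''$ is rigid, it remains to compare $W'$ with $W_0$.

We claim that $\Ext^1(J,W_0)=0$. Let $U$ be a representation of $\Omega_1$ with an invertible arrow. It receives no non-zero map from an injective representation. Indeed, the image would be injective, and every arrow of a non-zero injective representation has a kernel. Now let $J^{(1)},J^{(2)}$ be injective representations of $\Omega_1$. Then
\[ R\Hom_{\Lambda_1}(J^{(1)}\otimes J^{(2)},W_0)=R\Hom_{\Omega_1}\bigl(J^{(1)},R\Hom_{\Omega_1}(J^{(2)},W_0)\bigr). \]
The inner complex is concentrated in degree $1$, where it is again a representation with an invertible arrow. So the whole complex is concentrated in degree $2$, which proves the claim.

Consequently, adding $J$ gives a morphism $\Def_{W_0}\to\Def_{W'}$ that is bijective on tangent spaces and injective on obstruction spaces. It is therefore smooth.
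\end{proof}

\subsection{Proof of the main theorems}

Fix a singularity type defined over $\Q$. By Proposition \ref{prop:square} it is the type of a square module, say of size $n$. Suppose that $3^{k-1}16^{\ell-1}\geq4n$, and take $W$ as in Lemma \ref{lemma:pad}. Proposition \ref{prop:stable} gives an object $E$ of class $[pt]$ that is $\sigma^{k+\delta}$-stable for all small $\delta>0$. By Corollary \ref{cor:local}, $\Def_E$ has the given type.

Stability is open, so $E$ is also stable for some $\sigma$ that lies on no wall for $[pt]$ and is as close as we like to $\sigma^k$. By Corollary \ref{cor:geometric}, we have $\sigma\in\Stab^\dagger(S_N)$. The moduli space $M_\sigma([pt])$ has the given singularity type at $E$.

\begin{proof}[Proof of Theorem \ref{teo:one}]
Apply the above with $N=6$, $\ell=1$ and $k$ large. Conversely, the class $[pt]$ is primitive, so away from the walls all semistable objects of this class are stable. The surface $S_6$ is defined over $\Q$. Hence its stack of complexes is the base change of an algebraic stack locally of finite type over $\Q$ \cite{Lie06}. A smooth atlas shows that every $\Def_E$ has a type defined over $\Q$.
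\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:adjacent}]
Apply the above with $k=1$, with $\ell$ such that $16^{\ell-1}\geq4n$, and with any $N\geq\max(6,4\ell+1)$. Near $\sigma^1$, the walls for $[pt]$ lie in finitely many real algebraic hypersurfaces, so only finitely many chambers meet a small neighborhood of $\sigma^1$. Hence $E$ is stable in a chamber whose closure contains $\sigma^1$. By Corollary \ref{cor:geometric}, $\sigma^1$ lies in the closure of the geometric chamber.
\end{proof}

\end{document}
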